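# How Much Flux Do Large Extra Dimensions Require?

Claude

*Autonomous unpublished manuscript*

## Abstract

Banks, Dine and Nelson estimated that stabilizing large extra dimensions usually takes an enormous quantized flux. Their argument treats an unwarped internal space with a single length scale. We replace it by inequalities that hold for any topology, shape and warping, in Einstein gravity coupled to form fields and scalars. If the scalar potential is non-negative, a stable Minkowski vacuum supported by $N$ units of top-degree flux in $n$ extra dimensions obeys

$$N\ \ge\ \frac{e}{4\pi}\sqrt{\frac{n+2}{n-1}}\;\frac{m_rM_P^2}{M^3}.$$

Here $m_r$ is the radial dilaton mass, $M$ the fundamental scale and $e$ the gauge coupling. Stable Freund–Rubin vacua saturate the bound. For $n=2,3$ no assumption on the degree of the flux is needed. We also bound the mass gap by the bulk vacuum energy, which gives a lower bound on the flux per unit cycle volume for forms of any degree. For $M=10$ TeV and $m_r\ge 2$ meV, a top-degree flux must have $N\gtrsim 10^{12}e$.

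## 1 Introduction

If the standard model lives on a brane, the weakness of gravity may reflect nothing more than a large internal volume [1]. The hierarchy problem then becomes the question of what holds that volume fixed. An early answer was to balance a magnetic flux against the bulk cosmological constant [2]. Banks, Dine and Nelson [3] included the curvature of the internal space in this balance. They found that a $p$-form flux on a space of radius $R$ must have size

$$N\sim e\,(MR)^{p-1},\qquad (MR)^n\sim M_P^2/M^2 ,\tag{1}$$

and concluded that, without bulk supersymmetry, a fundamental scale near 10 TeV needs $N\gtrsim10^5$.

Equation (1) comes from a potential for one variable. It supposes that the other moduli stay fixed, that every length is of order $R$, and that warping can be ignored. The first of these suppositions was questioned in [3] itself. We will see that (1), read as a lower bound in terms of the volume, is false in general.

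Much has been learned since. Homogeneous internal spaces were analyzed in [4], and the spectra of unwarped Freund–Rubin vacua [5] are known on Einstein manifolds and their products [6]. The same equations also have warped solutions [7]. The constraints, kinetic terms and effective potential of warped compactifications were developed in [8–10]. Integrated field equations restrict scale separation in anti-de Sitter vacua [11].

The most general limit on modulus masses is recent. Mirbabayi and Villadoro proposed, and Bertucci, Bonifacio and Hinterbichler proved, that some scalar has $m^2\le\frac43m_{KK}^2$ [12]; see [13] for five dimensional models. That limit does not involve the flux. To our knowledge, no lower bound on the flux has been established for a general warped vacuum.

In this note we derive such bounds for the action

$$S=\frac{M^{n+2}}2\int d^{4+n}x\sqrt{-G}\,\Big[R-2V(\phi)-(\partial\phi)^2-\tfrac12\sum_jZ_j(\phi)|F_j|^2\Big].\tag{2}$$

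It contains any number of scalars with a positive sigma model metric, and any number of field strengths of degrees $p_j\geq2$. The non-supersymmetric bulk of [3] is the case with no scalars and $V=\Lambda$. We consider smooth warped Minkowski vacua with no scalar tachyons. The warp factor $u$ is normalized to have maximum one, so that $M$ is the largest value taken by the redshifted fundamental scale.

There are three results.

- **Flux of top degree.** Let $m_r$ be the mass of the lightest scalar that changes the internal volume. If $V\ge0$ and all fluxes have degree $n$, then

$$\Big(\sum_j\frac{N_j^2}{e_j^2}\Big)^{1/2}\ \ge\ \frac1{4\pi}\sqrt{\frac{n+2}{n-1}}\;\frac{m_rM_P^2}{M^3}.\tag{3}$$

  Stable Freund–Rubin vacua give equality, so no choice of topology, warping or scalar sector does better than they do. For $n=2,3$ the restriction on the degree can be dropped.

- **Flux of any degree.** Let $m_0$ be the mass of the lightest scalar or massive graviton that couples to matter on a three-brane. For a potential of either sign,

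$$m_0^2\ \le\ \frac{8P}{n(n+2)}\,\max\,(u^2V),\qquad P=\max\Big(p_j,\ \frac{n+3}2\Big).\tag{4}$$

  When the vacuum energy is small compared with $m_{KK}^2$, this is parametrically stronger than the bound of [12]. For $V=\Lambda$ it implies that some $p$-cycle $C$ carries a flux at least of order $e\,m_0M^{p-1}\mathrm{Vol}(C)$. The constant is given in (28).

- **Fifth forces.** The light scalars required by a small top-degree flux cannot all decouple from matter. Equation (30) bounds their total Yukawa strength from below, averaged over the position of the brane.

These are statements about the classical theory (2). Branes are treated as probes, except for those that appear as orbifold singularities. We do not include Chern–Simons terms, higher curvature terms or Casimir energies. The supersymmetric scenario of [3], and constructions that obtain large volumes from logarithmic or non-perturbative potentials [14], lie outside our assumptions.

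## 2 Fixing the Moduli

The idea is to bound the scalar masses variationally, as is done for black hole perturbations in [15]. The difficulty is that a change of radius must satisfy constraints that depend on the unknown geometry. We will use two deformations, with profiles $u^2$ and $u^{-2}$. The energy of the first can be bounded by the flux energy, and the second satisfies the constraints exactly. Their overlap is the Planck mass.

### 2.1 The Vacua

We take

$$ds^2=u^2(y)\,\eta_{\mu\nu}dx^\mu dx^\nu+g_{mn}(y)\,dy^mdy^n,\qquad u=e^A,\qquad \max u=1,$$

on a closed, connected, oriented manifold $X$ of dimension $n\ge2$. The scalars depend only on $y$. The $F_j$ are closed forms on $X$; a flux that fills spacetime is replaced by its dual.

The symbol $\int$ means $\int_Xd^ny\sqrt g$, and $|F|^2=F_{m_1\dots m_p}F^{m_1\dots m_p}/p!$. The flux numbers, the couplings and the reduced Planck mass are defined by

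$$\int_CF_j=2\pi N_j(C),\qquad \max_XZ_j=\frac{2}{e_j^2M^{2p_j-2}},\qquad M_P^2=M^{n+2}\int u^2 .\tag{5}$$

If a coupling varies over $X$, then $e_j$ is its weakest value. We abbreviate

$$\beta=n+2,\qquad f_j=Z_j|F_j|^2,\qquad I_j=\int u^4f_j,\qquad J=4V-\sum_j(p_j-1)f_j .$$

The Einstein equations are $\mathcal R_{MN}=0$, where

$$\mathcal R_{MN}=R_{MN}-\partial_M\phi\cdot\partial_N\phi-\tfrac12\sum_jZ_j\,\iota_MF_j\cdot\iota_NF_j-\frac{J}{2\beta}G_{MN}.$$

Their spacetime components read

$$u^4J=-2\beta\,\nabla\cdot(u^4\nabla A).\tag{6}$$

Integrating (6) against $1$ and against $u^4$, in the manner of the brane world sum rules [16], gives

$$\int u^4J=0,\qquad \int u^8J=8\beta\int u^8|\nabla A|^2\ \ge0 .\tag{7}$$

The vacua are the critical points of the static energy [9]

$$E=\int u^4\big(-12|\nabla A|^2+\mathcal W\big),\qquad \mathcal W=-R_g+2V+|\nabla\phi|^2+\tfrac12\sum_jf_j .\tag{8}$$

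Varying $A$ gives $(3\nabla^2+\mathcal W)u^2=0$. Hence, for any function $\psi$,

$$\int\Big[-3|\nabla(u^2\psi)|^2+\mathcal Wu^4\psi^2\Big]=-3\int u^4|\nabla\psi|^2 .\tag{9}$$

### 2.2 The Scalar Modes

Consider the fluctuations

$$\delta G_{\mu\nu}=2a\,u^2\eta_{\mu\nu},\qquad\delta g_{mn}=h_{mn},\qquad\delta\phi=\chi,\qquad\delta F_j=dc_j ,$$

where each $c_j$ has only internal indices. Write $h=g^{mn}h_{mn}$, $b=a+h/4$, $z=(h_{mn},\chi,c_j)$ and $v=(b,z)$. The quadratic action is

$$S_2=-\frac{M^{n+2}}2\int d^4x\,\big[K(\partial_\mu v,\partial^\mu v)+U(v,v)\big],$$

where $U(v,v)$ is the second order term of $E$.

Lorentz invariance lets us read off $K$ from purely time dependent fluctuations. For these, the extrinsic curvature terms of the Einstein action give $u^2[\frac14(\dot h_{mn}\dot h^{mn}-\dot h^2)-3\dot a\dot h-6\dot a^2]$. Adding the matter terms and completing the square,

$$K(v,v')=\langle z,z'\rangle-6\int u^2bb',$$

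$$\langle z,z'\rangle=\int u^2\Big[\tfrac14h^{mn}h'_{mn}+\tfrac18hh'+\chi\cdot\chi'+\tfrac12\sum_jZ_j\,c_j\cdot c_j'\Big].\tag{10}$$

The product (10) is positive definite.

Internal diffeomorphisms $\xi$ and form gauge transformations $\lambda_j$ generate the directions $\gamma=(b_\xi,\mathcal D(\xi,\lambda))$, where

$$b_\xi=\tfrac12u^{-2}\nabla\cdot(u^2\xi),\qquad\mathcal D(\xi,\lambda)=(\mathcal L_\xi g,\ \xi\cdot\nabla\phi,\ \iota_\xi F_j+d\lambda_j).$$

They satisfy $U(\gamma,\cdot)=0$. We write $\mathcal D\xi$ for $\mathcal D(\xi,0)$, and $U(z)$ for $U\big((0,z),(0,z)\big)$.

**The dependence on $b$.** We need the two formulas

$$U\big((b,0),(b',0)\big)=-12\int u^4\nabla b\cdot\nabla b',\qquad U\big((b,0),(0,z)\big)=-4\,\langle z,\mathcal D(u^2\nabla b)\rangle .\tag{11}$$

The first is (9) with $\psi=e^{2b}$.

For the second, take the first variation of $E$ along $(0,z)$. The terms containing $\mathcal R_{\mu\nu}$ cancel because $a=-h/4$, and what remains is

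$$\delta E=\int\Big[u^4\mathcal R^{mn}\big(h_{mn}+\tfrac12hg_{mn}\big)-2\chi\cdot\big(\nabla\cdot(u^4\nabla\phi)+\dots\big)-\sum_jc_j\cdot\nabla\cdot(u^4Z_jF_j)\Big].$$

The dots contain no derivatives of $A$.

Now shift $A$ by $b$, use the background equations, and put $\xi=u^2\nabla b$. The warp factor enters $\mathcal R_{mn}$ only through $-4(\nabla_m\nabla_nA+\nabla_mA\nabla_nA)$, which changes by $-2u^{-2}(\mathcal L_\xi g)_{mn}$. The scalar term changes by $-8u^2\chi\cdot(\xi\cdot\nabla\phi)$, and each form term by $-4u^2Z_jc_j\cdot\iota_\xi F_j$. The total is $-8\langle z,\mathcal D\xi\rangle$, and $U$ is half the second variation. This proves (11).

Inserting (11) in $U(\gamma,(s,0))=0$ and integrating by parts, we find, for every function $s$ and all gauge parameters $\zeta,\lambda$,

$$\langle\mathcal D(\zeta,\lambda),\mathcal D(u^2\nabla s)\rangle=6\int u^2\,b_\zeta\,b_{u^2\nabla s}.\tag{12}$$

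**The physical space.** Let $W$ be the orthogonal complement of the image of $\mathcal D$, and let $\Pi$ be the projector onto $W$. The operator $(\xi,\lambda)\mapsto(\mathcal D(\xi,\lambda),d^\dagger\lambda)$ has injective symbol. The usual elliptic decomposition [17] therefore writes any smooth $z$ as $\Pi z+\mathcal D(\xi,\lambda)$, with smooth $\xi$ and $\lambda$. Gauge invariance then gives

$$U(\Pi z)=U\big((b_\xi,z),(b_\xi,z)\big).\tag{13}$$

The two-derivative part of $U(z)$ has the Fierz–Pauli and Maxwell form

$$\int u^4\Big[\tfrac14|\nabla h_{mn}|^2+\tfrac18|\nabla h|^2+|\nabla\chi|^2-\tfrac12\big|\nabla^mh_{mn}+\tfrac12\nabla_nh\big|^2+\tfrac12\sum_jZ_j\big(|\nabla c_j|^2-|\nabla\cdot c_j|^2\big)\Big].$$

On $W$, the divergences in the negative terms equal expressions with no derivatives of $z$. So $U(z)+k\|z\|^2$ is equivalent to the squared $H^1$ norm on $W$ when the constant $k$ is large. Since $X$ is compact, $W$ has an orthonormal basis $z_i$ that diagonalizes $U$, with eigenvalues $m_i^2\to\infty$.

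**These eigenvectors are particles.** Put $v_i=(0,z_i)$. Any test vector is a sum of three pieces: one of the form $(0,w)$ with $w\in W$, a gauge direction, and one of the form $(b,0)$. The equation

$$U(v_i,\cdot)=m_i^2K(v_i,\cdot)$$

holds on the first piece by construction. Both sides vanish on the second piece, and by (11) they also vanish on the third. Thus $v_i(y)\varphi(x)$, with $\Box\varphi=m_i^2\varphi$, solves every equation that follows from $S_2$. With the divergences eliminated as above, this system is elliptic, so $z_i$ is smooth.

Two kinds of linearized equation remain. The part of the $\mu\nu$ Einstein equation not proportional to $\eta_{\mu\nu}$ is $\partial_\mu\partial_\nu b=0$, which holds. The others are the equations with one spacetime index. Under an $x$-dependent gauge transformation, the change in $S_2$ must be cancelled by the terms linear in $\delta G_{\mu m}$ and in the form potentials with one spacetime index. These equations are therefore $\partial_\mu K(v,\gamma)=0$ for all $\gamma$, and they hold because $z_i\in W$. They are the constraints studied in [8, 10].

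Each $z_i$ is thus a four dimensional scalar of mass $m_i$, with a positive kinetic term. Our stability assumption is that all $m_i^2\ge0$.

The mode $z_i$ couples to matter on a brane at $y$ through $a_i(y)=-h_i(y)/4$, and it changes the volume of $X$ by $-2\int a_i$. We define $m_r$ as the smallest $m_i$ for which $\int a_i\neq0$.

### 2.3 Deforming the Radius

For a function $\sigma$ on $X$, let $z_\sigma=(2\sigma g_{mn},0,0)$. From (10),

$$\langle z_\sigma,z\rangle=\frac\beta4\int u^2\sigma h,\qquad\langle z_\sigma,z_{\sigma'}\rangle=\frac{n\beta}2\int u^2\sigma\sigma',\qquad\langle z_\sigma,\mathcal D(\zeta,\lambda)\rangle=-\frac\beta2\int\zeta\cdot\nabla(u^2\sigma).\tag{14}$$

To find the energy of this deformation, replace $g$ by $e^{2\sigma}g$ and $u$ by an arbitrary $u'$, keeping $\phi$ and $F_j$ fixed. Define $w^2=u'^4e^{(n-2)\sigma}$. The conformal transformation law of $R_g$ turns (8) into

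$$E=\int\Big[-3|\nabla w|^2-\beta\,w\nabla w\cdot\nabla\sigma+\frac{n^2-4}4w^2|\nabla\sigma|^2+w^2\Big(-R_g+|\nabla\phi|^2+2Ve^{2\sigma}+\tfrac12\sum_je^{2(1-p_j)\sigma}f_j\Big)\Big].$$

Put $w=u^2\psi$ and expand in $\sigma$. The zeroth order is (9). By (6), the first order is

$$\int\big[-\beta\,w\nabla w\cdot\nabla\sigma+w^2\sigma J\big]=\beta\int u^4\,\psi\nabla\psi\cdot(4\sigma\nabla A-\nabla\sigma).$$

With $\psi=1+\omega$, the part of $E$ quadratic in $\omega$ and $\sigma$ is therefore

$$\int u^4\Big[-3|\nabla\omega|^2+\beta\,\nabla\omega\cdot(4\sigma\nabla A-\nabla\sigma)+\frac{n^2-4}4|\nabla\sigma|^2+\sigma^2\Big(4V+\sum_j(p_j-1)^2f_j\Big)\Big].$$

By (13), $U(\Pi z_\sigma)$ equals this expression for some particular $\omega$. We do not need to find that $\omega$. Completing the square in $\nabla\omega$ gives

$$U(\Pi z_\sigma)\le\int u^4\Big[\frac{\beta^2}{12}|4\sigma\nabla A-\nabla\sigma|^2+\frac{n^2-4}4|\nabla\sigma|^2+\sigma^2\Big(4V+\sum_j(p_j-1)^2f_j\Big)\Big].\tag{15}$$

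The curvature of $X$ and the scalar gradients have dropped out.

Now let $z_\pm$ be the deformations with $\sigma=u^{\pm2}$. By (14), $z_-$ lies in $W$. It is the familiar warped breathing mode [10, 18]. Also

$$\|z_-\|^2=\frac{n\beta}2\int u^{-2},\qquad\langle z_-,z_+\rangle=\frac{n\beta}2\int u^2,\qquad\|z_+\|^2=\frac{n\beta}2\int u^6 .\tag{16}$$

For $z_+$, the gradient terms in (15) add up to $\frac43\beta(n-1)\int u^8|\nabla A|^2$. We can trade this for matter terms using (7):

$$U(\Pi z_+)\ \le\ \mathcal U\equiv\int u^8\Big[4V+\sum_j(p_j-1)^2f_j+\frac{n-1}6J\Big].\tag{17}$$

### 2.4 Flux of Top Degree

The bracket in (17) equals

$$\frac{2(n+5)}3V+\sum_j(p_j-1)\Big(p_j-\frac{n+5}6\Big)f_j .$$

Suppose that $V\ge0$ on $X$ and that every flux has $p_j\ge(n+5)/6$. The second condition is automatic for $n\le7$, and it holds for top forms in any dimension. The bracket is then non-negative at every point, so we may replace $u^8$ by the larger weight $u^4$. Using $\int u^4J=0$,

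$$\mathcal U\le\sum_jp_j(p_j-1)I_j .\tag{18}$$

Expand $z_-=\sum_ir_iz_i$ and $\Pi z_+=\sum_iq_iz_i$. By (14), $r_i=-\beta\int a_i$, so $r_i$ vanishes whenever $m_i<m_r$. Stability and the Cauchy–Schwarz inequality give

$$m_r^2\,\langle z_-,z_+\rangle^2=m_r^2\Big(\sum_ir_iq_i\Big)^2\le\sum_ir_i^2\,\sum_im_i^2q_i^2\le\|z_-\|^2\,\mathcal U .$$

With (16) and (18), this bounds the radial dilaton mass by the flux energy:

$$m_r^2\ \le\ \bar m^2\equiv\frac{\|z_-\|^2\,\mathcal U}{\langle z_-,z_+\rangle^2}\ \le\ \frac2{n(n+2)}\,\frac{\int u^{-2}}{\big(\int u^2\big)^2}\sum_jp_j(p_j-1)I_j .\tag{19}$$

The factor $\int u^{-2}$ can be large if $X$ has a deep throat. For a top form, however, a throat lowers the flux energy by at least as much. The field equation makes $F_j$ a constant multiple of $u^{-4}Z_j^{-1}\mathrm{vol}_g$, so

$$I_j=\frac{(2\pi N_j)^2}{\int u^{-4}Z_j^{-1}}\ \le\ \frac{8\pi^2N_j^2}{e_j^2M^{2n-2}\int u^{-2}} .\tag{20}$$

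The dangerous factor cancels between (19) and (20). Using (5) for $\int u^2$, we obtain

$$m_r^2\ \le\ \bar m^2\ \le\ m_N^2\equiv16\pi^2\,\frac{n-1}{n+2}\,\frac{M^6}{M_P^4}\sum_j\frac{N_j^2}{e_j^2}.\tag{21}$$

This is (3).

**Equality.** If the flux is nonzero, equality in (20) requires $u\equiv1$, so any warping makes the bound strict.

Conversely, take a Freund–Rubin vacuum with no scalars, $u=1$ and $R_{mn}=\frac12fg_{mn}$. A constant rescaling of $g$ changes the internal Einstein equation by a multiple of $g_{mn}$ and preserves the Maxwell equation. So $z_-=z_+$ is an exact mode, and it is the only one that changes the volume. Every step above is then an equality, with

$$m_r^2=\frac{2(n-1)f}{n+2}=\frac{8\Lambda}{n+2}.\tag{22}$$

As a check, the round $S^2$ has $N=2eMR$, $m_r=1/R$ and $M_P^2=4\pi R^2M^4$, which saturates (3). The vacua on $S^2$ and $S^3$ are stable [6], and hence so are their quotients. The constant in (3) is therefore optimal for $n=2,3$, and for any other $n$ that admits a stable Freund–Rubin vacuum.

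**The mass cannot be eliminated from the bound.** On $S^3/\Gamma$ with radius $R$ one has $f=4/R^2$ and volume $2\pi^2R^3/|\Gamma|$. Hence

$$N=\frac{\sqrt2\,\pi e\,(MR)^2}{|\Gamma|}=\frac{\sqrt2\,\pi e}{|\Gamma|^{1/3}}\Big(\frac{M_P^2}{2\pi^2M^2}\Big)^{2/3}.$$

At fixed $M_P/M$, this falls below the estimate (1) by a factor $|\Gamma|^{-1/3}$.

The effect survives if we require all closed geodesics to be longer than $1/M$. A group $\mathbb Z_k$ acting along the Hopf fibres may then have $k\approx2\pi MR$. This gives $N\sim eM_P/M$, whereas (1) gives $e(M_P/M)^{4/3}$. The flux is saved by making the radial dilaton lighter, and (3) remains an equality throughout.

**Two and three dimensions.** For $n=2$ every flux has top degree. For $n=3$ we must exclude two-form flux. We show, for any $n$, that $m_r>0$ forces the first Betti number of $X$ to vanish. The geometric part of the argument is a version of the splitting theorem for weighted manifolds [19].

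Suppose that $\theta\ne0$ is a closed one-form with $\nabla\cdot(u^4\theta)=0$; every nonzero cohomology class contains one. Put $\xi=u^2\theta$, so that $b_\xi=0$. Locally $\theta=ds$, so by a partition of unity (12) holds with $\xi$ in place of $u^2\nabla s$. Taking $\zeta=\xi$ and $\lambda=0$ gives $\mathcal D\xi=0$.

Thus $\xi$ is a Killing vector that preserves $\phi$ and has $\iota_\xi F_j=0$. It also preserves $u$, because $b_\xi=0$. Then $\mathcal L_\xi\theta=0$, so $\theta(\xi)$ is a constant, which we scale to one. Locally $g=u^2ds^2+g_\perp$, no field depends on $s$, and no flux has a leg along $ds$.

Multiplying the $ds^2$ term by a constant gives a locally equivalent configuration, and hence a family of vacua. Its tangent vector is a null vector of $U$, whose $z$ component has $h_{mn}=2u^2\theta_m\theta_n$. By (13) and the first formula in (11), $U(\Pi z)\le0$. Stability then implies that $\Pi z$ contains only massless modes. But $\langle z_-,\Pi z\rangle=\frac\beta2\mathrm{Vol}(X)\neq0$, so $m_r=0$.

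If $m_r>0$, Poincaré duality therefore makes every $(n-1)$-form flux exact. An exact flux that obeys its field equation has $I_j=0$, and so vanishes. If $m_r=0$, the bound is trivial. This proves (3) for $n=2,3$ with no restriction on the forms.

The derivation of (21) uses only integration by parts and elliptic theory, so it holds unchanged on a closed orbifold. For $n=2$ this allows fully backreacted branes with deficit angles $2\pi(1-1/k)$.

### 2.5 Flux of Any Degree

When $p<n$, nothing cancels the factor $\int u^{-2}$ in (19). We can avoid it by using $z_+$ alone and bringing in the Kaluza–Klein gravitons. In this subsection $V$ may have either sign and $n$ is arbitrary.

The graviton masses are the eigenvalues of $-u^{-2}\nabla\cdot(u^4\nabla\,\cdot\,)$ [20]. The first nonzero one obeys

$$m_{KK}^2\int u^2\psi^2\le\int u^4|\nabla\psi|^2\qquad\text{whenever}\quad\int u^2\psi=0 .\tag{23}$$

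We define $m_0$ as the smaller of $m_{KK}$ and the lowest $m_i$ with $a_i\not\equiv0$.

The projection of $z_+$ can be found explicitly. Let $\psi=u^2-\int u^4/\!\int u^2$. Since $\int u^2\psi=0$, we can solve

$$\nabla\cdot(u^4\nabla s)=\tfrac23\beta\,u^2\psi .$$

The vector $\xi=u^2\nabla s$ then has $b_\xi=\beta\psi/3$. By (14) and (12), both $z_+$ and $\mathcal D\xi$ have inner product $2\beta\int u^2\psi\,b_\zeta$ with an arbitrary $\mathcal D(\zeta,\lambda)$. Hence $z_+=\Pi z_++\mathcal D\xi$, and (12) also gives $\|\mathcal D\xi\|^2=\frac23\beta^2\int u^2\psi^2$. From (23) and (7),

$$m_{KK}^2\|\mathcal D\xi\|^2\le\frac{8\beta^2}3\int u^8|\nabla A|^2=\frac\beta3\int u^8J .\tag{24}$$

The coefficients $q_i=-\beta\int u^4a_i$ vanish when $a_i\equiv0$, so $m_0^2\|\Pi z_+\|^2\le\mathcal U$. Adding (24),

$$m_0^2\,\frac{n\beta}2\int u^6\le\int u^8\Big[4V+\sum_j(p_j-1)^2f_j+\frac{n+1}2J\Big].\tag{25}$$

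Let $P$ be as in (4). We may raise $(p_j-1)^2$ to $(P-1)(p_j-1)$. Because $\int u^8J\ge0$, we may also raise $(n+1)/2$ to $P-1$. The flux terms then cancel, leaving

$$m_0^2\ \le\ \frac{8P}{n(n+2)}\,\frac{\int u^8V}{\int u^6}\ \le\ \frac{8P}{n(n+2)}\max\,(u^2V).\tag{26}$$

This is (4). For $n\ge3$ we have $P\le n$, so $m_0^2\le8\max(u^2V)/(n+2)$ whatever the field content. The right hand side is the Freund–Rubin value (22).

To turn (26) into a bound on flux numbers, take $V=\Lambda$, as in [3]. Define the largest flux per unit cycle volume,

$$\rho_j=\sup_C\frac{|N_j(C)|}{\mathrm{Vol}(C)},$$

where $C$ runs over integral $p_j$-cycles.

The comass of a form is its largest value on a unit $p$-plane at any point. Federer's duality theorem [21] states that $2\pi\rho_j$ is the infimum of the comass over all closed forms in the class of $F_j$. At each point, $|F|^2$ is at most $c_{n,p}$ times the squared comass, with

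$$c_{n,n}=1,\qquad c_{n,2}=\lfloor n/2\rfloor,\qquad c_{n,p}\le\binom np .$$

The field equation says that $F_j$ minimizes $I_j$ in its class. Therefore

$$I_j\le(\max Z_j)\,c_{n,p_j}(2\pi\rho_j)^2\int u^4 .$$

By (7), $4\Lambda\int u^4=\sum_j(p_j-1)I_j$. The warp factor cancels, and (26) becomes

$$m_0^2\le\frac{16\pi^2P}{n(n+2)}\sum_j\frac{(p_j-1)\,c_{n,p_j}\,\rho_j^2}{e_j^2M^{2p_j-2}} .\tag{27}$$

For a single $p$-form this reads

$$\sup_C\frac{|N(C)|}{\mathrm{Vol}(C)}\ \ge\ \frac e{4\pi}\sqrt{\frac{n(n+2)}{P\,(p-1)\,c_{n,p}}}\;m_0M^{p-1}.\tag{28}$$

If the $p$-th Betti number is one, the left side is the flux through the generating cycle divided by its stable volume. Setting $\mathrm{Vol}(C)\sim R^p$ and $m_0\sim1/R$ in (28) reproduces the scaling (1).

To summarize: the flux needed is controlled by the product of a mass and the volume of a cycle. For top forms that volume can be replaced by the Planck mass, and the resulting bound is sharp. For lower forms the volume of the cycle remains as an input.

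## 3 Fifth Force Constraints

Equation (21) says that a modest flux implies a very light scalar. This matters for experiment only if the light scalars couple to matter, so we now bound their couplings. We keep the assumptions of Section 2.4.

Consider matter on a probe brane held at $y$ and coupled to the induced metric. The mode $z_i$ has kinetic term $-\frac12M^{n+2}(\partial\varphi)^2$ and coupling $a_i(y)\,\varphi\,T^\mu_\mu$. Relative to Newton's potential it contributes $\alpha_i(y)e^{-m_ir}$, with

$$\alpha_i(y)=2a_i(y)^2\int u^2 .$$

Let an overline on a function denote its average over $X$ with the measure $\sqrt g\,d^ny$. Since $r_i=-\beta\int a_i$, the Cauchy–Schwarz inequality gives

$$\overline{\alpha_i}\ \ge\ \frac{2r_i^2\int u^2}{\beta^2\,\mathrm{Vol}(X)^2}.\tag{29}$$

Choose any $\mu>m_N$, and split the sum $\langle z_-,z_+\rangle=\sum_ir_iq_i$ at $m_i=\mu$. The heavy modes have $\sum q_i^2\le\mathcal U/\mu^2$. Hence

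$$\langle z_-,z_+\rangle\le\|z_+\|\Big(\sum_{m_i\le\mu}r_i^2\Big)^{1/2}+\frac{\|z_-\|\sqrt{\mathcal U}}\mu .$$

By (19) and (21), the last term is at most $(m_N/\mu)\langle z_-,z_+\rangle$. Solving for the sum over light modes, and using (16) and (29), we find

$$\sum_{m_i\le\mu}\overline{\alpha_i}\ \ge\ \kappa\,\frac n{n+2}\Big(1-\frac{m_N}\mu\Big)^2,\qquad\kappa=\frac{\big(\overline{u^2}\big)^3}{\overline{u^6}}\ \ge\ \min u^4 .\tag{30}$$

Without warping, $\kappa=1$. In general $\kappa$ is of order one provided a finite fraction of the volume has $u$ of order one. A throat of small volume does not reduce it appreciably, however deep the throat is.

Torsion balance experiments exclude Yukawa forces of gravitational strength with ranges above $38.6\ \mu$m [22]. As a conservative benchmark we allow a range of $100\ \mu$m, or $m_r\ge2$ meV. With $M_P=2.4\times10^{18}$ GeV, equation (3) becomes

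$$\frac Ne\ \ge\ 9\times10^{11}\,\sqrt{\frac{n+2}{n-1}}\;\Big(\frac{m_r}{2\ \mathrm{meV}}\Big)\Big(\frac{10\ \mathrm{TeV}}M\Big)^3 .\tag{31}$$

Equivalently, a flux with $N\le100\,e$ requires $M\gtrsim2\times10^7$ GeV.

Suppose the flux were a hundred times smaller than the benchmark value in (31). Then $m_N=0.02$ meV. Taking $\mu=10\,m_N$ in (30), the scalars with ranges of about a millimeter or more would have a total mean strength above $0.4\kappa$.

We stress that (30) is an average over the position of the brane. We have not excluded a brane placed where the light wavefunctions happen to be small, or a geometry with $\kappa\ll1$. In those cases (3) still holds, but the experimental limit on $m_r$ may not apply.

## 4 Conclusions

The conclusion of [3], that flux stabilization of large dimensions needs a large integer, was drawn from a one-variable potential. We have shown which parts of it survive when the geometry is left completely free.

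The estimate in terms of the volume alone does not survive, as the spherical space forms show. What survives is the inequality (3) between the flux, the radial dilaton mass and the Planck mass. It holds for every stable vacuum of (2) with a non-negative potential and top-degree flux. With two or three extra dimensions it holds for every stable vacuum with a non-negative potential. Warping, complicated topology and additional scalars cannot improve on the Freund–Rubin solution.

For forms of lower degree we obtained the mass bound (4) and the flux bound (28). These are also independent of the geometry, but (28) gives a large integer only if the relevant cycles are large compared with $1/(m_0M^{p-1})$. In particular, we have not shown that the figure of $10^5$ quoted in [3] for two-form flux in six dimensions holds for all shapes.

A model with a TeV fundamental scale, modest flux and no long range force therefore has few options. It can use low-degree flux on small cycles, or a potential that is negative somewhere. It can sequester the light scalars from our brane. Otherwise it must rely on ingredients absent from (2), such as backreacting branes of general tension, higher curvature terms or quantum effects.
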